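\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\E}{\textsf{E}}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Rare corrections and the reliability of Gaussian channels with noisy feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, Lapidoth and Weissman (2007) showed that Gaussian noise on the feedback link of a Gaussian channel, however weak, restricts the error probability of block codes to a single exponential in block length. The value of the exponent was left open. It is found here for the infinite bandwidth channel under an expected energy constraint, at every positive rate below capacity and for every variance of the feedback noise. It is attained by an orthogonal code followed by a large correction signal that is almost never sent. The matching lower bound on error probability covers all ways of using the feedback. For finite bandwidth, the same arguments give the exact exponent at all rates between a critical rate and capacity, and also in the limit of zero rate.
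\end{abstract}

\section{Introduction}
This paper concerns block coding for an additive white Gaussian noise channel whose outputs return to the transmitter, uncoded, through a second such channel. Without feedback, Shannon \cite{Shan} found in 1959 the best exponent of error probability, or reliability function, at rates above a critical rate. For infinite bandwidth the exponent without feedback is known at all rates \cite[Ch.~8]{Gall}. With ideal feedback, Schalkwijk and Kailath \cite{SK} showed in 1966 that the exponent is infinite. This requires that only the \emph{expected} energy be constrained, since Pinsker \cite{Pin} showed that the sphere packing bound holds if the energy is bounded for every noise sequence.

The use of rare large signals was taken further by Kramer \cite{Kramer} and Zigangirov \cite{Zig}, and Gallager and Nakibo\u{g}lu \cite{GN} reduced it to a very simple form. A first phase makes a tentative decision reliable. The transmitter then sends an integer-valued correction by pulse amplitude modulation (PAM). The correction is nearly always zero, so the signal points can be placed extremely far apart at almost no cost in expected energy. This is the idea on which our codes are built.

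When the feedback is noisy, the transmitter does not know whether a correction is needed. Kim, Lapidoth and Weissman \cite{KLW06}, \cite{KLW07} proved that the exponent is then finite. They gave upper and lower bounds showing that it is of the order of the reciprocal of the feedback noise variance when that variance is small. Later work includes concatenated and linear schemes \cite{CL}, \cite{Nam}, schemes in which the receiver encodes what it feeds back \cite{KLW11}, \cite{BS}, and zero-rate bounds under a constraint on the energy for every noise sequence \cite{BY}, \cite{XK}. As far as we know, the exponent in the model of \cite{KLW07} has not been determined at any positive rate below capacity, for any feedback noise variance other than $0$ and $\infty$.

We have two aims. The first is to determine the whole reliability function for infinite bandwidth. Let $\sigma^2$ be the ratio of the feedback noise variance to the forward noise variance, let $\beta=\sigma^2/(1+\sigma^2)$, and let $C_\infty$ be the capacity. The exponent at rate $R$ will be shown to equal
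\begin{equation}\label{F}
F(R)=\begin{cases}
\dfrac{1}{2\beta}\left(\sqrt{C_\infty}-\sqrt{(1-\beta)R}\right)^2, & 0<R\le R_-,\\[2mm]
\dfrac{C_\infty}{1+\beta}-R, & R_-\le R\le R_+,\\[2mm]
\dfrac{1}{\beta}\left(\sqrt{C_\infty}-\sqrt R\right)^2, & R_+\le R<C_\infty,
\end{cases}
\end{equation}
where $R_+=C_\infty/(1+\beta)^2$ and $R_-=(1-\beta)R_+$. At $\beta=1$ the first piece disappears and the classical exponent of orthogonal codes remains. The second aim is to determine the finite bandwidth exponent above a critical rate and at zero rate. Between these two ranges we obtain only bounds.

Several ingredients come from earlier work. Detecting trouble from the noisy feedback and then retransmitting appears in \cite{KLW07}. Changing the law of the noise in a way that the transmitter cannot observe is also due to Kim, Lapidoth and Weissman \cite{KLW06}, \cite{KLW07}. Our lower bound further adapts Elias's argument for minimum distance and the straight-line bound of Shannon, Gallager and Berlekamp \cite{SGB}. What is added here is a choice of the event that triggers the correction, and a lower bound showing that no code does better.

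We begin by separating the forward noise into a part that the transmitter learns and a part that it never learns. A two-phase strategy is then used to remove the large deviations of the first part from the error probability. The lower bound is derived last, in one form that serves for both finite and infinite bandwidth. The codes need amplitudes that grow without bound, so the results describe the limits of the model and are not proposals for practical systems.

\section{The noisy feedback channel and the two parts of the noise}\label{secmodel}
The message $U$ is uniform on $\{1,\ldots,M\}$. At time $i$, $1\le i\le n$, the receiver observes $Y_i=X_i+Z_i$, and the transmitter then observes $Y_i+Z_i'$. Here $Z_i\sim\mathcal N(0,1)$ and $Z_i'\sim\mathcal N(0,\sigma^2)$, with $0<\sigma^2<\infty$. These variables are independent of each other, over time, and of $U$. The input $X_i$ is any function of $U$ and the feedback from times before $i$. The receiver decodes from $\bv Y=(Y_1,\ldots,Y_n)$. Let $P_e(M,\mathcal E,n)$ be the infimum of the average error probability over all such codes with $\E\|\bv X\|^2\le\mathcal E$.

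Fix a power $S>0$, and measure rates in nats. In the \emph{finite-bandwidth case} the capacity is $C=\frac12\ln(1+S)$, and the reliability function is
\[
E(R)=\limsup_{n\to\infty}\,-\frac1n\ln P_e(\lceil e^{nR}\rceil,nS,n).
\]
In the \emph{broadband case}, as in \cite{GN}, a block of duration $T$ may contain any number of channel uses. The capacity is then $C_\infty=S/2$, and
\[
E_\infty(R)=\limsup_{T\to\infty}\,-\frac1T\ln\,\inf_n P_e(\lceil e^{TR}\rceil,TS,n).
\]
To treat the cases together, let $\tau$ stand for $n$ in the first and for $T$ in the second. Thus $M=\lceil e^{\tau R}\rceil$ and the expected energy is at most $\tau S$. We write $Q(x)$ for the probability that an $\mathcal N(0,1)$ variable exceeds $x$.

The transmitter knows $X_i$, so the feedback tells it exactly $Z_i+Z_i'$. Its estimate of $Z_i$ and the error in that estimate are
\[
V_i=\frac{Z_i+Z_i'}{1+\sigma^2},\qquad N_i=Z_i-V_i .
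\]
These are jointly Gaussian and uncorrelated, hence independent. The channel can therefore be rewritten as
\begin{equation}\label{model}
Y_i=X_i+V_i+N_i,\qquad V_i\sim\mathcal N(0,1-\beta),\quad N_i\sim\mathcal N(0,\beta),
\end{equation}
where $X_i$ is an arbitrary function of $U,V_1,\ldots,V_{i-1}$. The whole sequence $\bv N$ is independent of $(U,\bv V,\bv X)$. Only this form of the channel is used from now on.

The finite-bandwidth exponent is most easily given in terms of a parameter $a\in(0,1)$. Define $b>1$ and $g>1$ by
\begin{equation}\label{bg}
g=\beta+(1-\beta)b,\qquad (b-1)g=a(1-a)S,
\end{equation}
and let
\begin{equation}\label{param}
R_a=\frac12\ln\left(1+\frac{a^2S}{bg}\right),\qquad
E_a=\frac{(1-a)^2S}{2\beta}+\psi(b),\qquad
\rho_a=\frac{(1-a)(aS+g)}{a\beta},
\end{equation}
where
\[
\psi(b)=\frac{(1-\beta)(b-1)^2}{2\beta}+\frac{b-1-\ln b}{2}.
\]
Solving (\ref{bg}) gives $g=\frac12+\sqrt{\frac14+(1-\beta)a(1-a)S}$, so $g/a$ is decreasing in $a$. Also $bg=g+a(1-a)S$. It follows that, as $a$ goes from $0$ to $1$, $R_a$ increases continuously from $0$ to $C$, while $\rho_a$ decreases continuously from $\infty$ to $0$. Let $a_*$ be the point where $\rho_a=1$. We call $R_{a_*}$ the critical rate; it is strictly less than $C$.

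The next two sections prove that, for all $S>0$ and $0<\sigma^2<\infty$,
\begin{align}
E_\infty(R)&=F(R) &&\text{for } 0<R<C_\infty,\label{main1}\\
E(R_a)&=E_a &&\text{for } a_*\le a<1,\label{main2}\\
\lim_{R\to0}E(R)&=\frac{S}{4\beta}.\label{main3}
\end{align}

\section{A two-phase strategy}\label{sectwo}
In the first phase an ordinary codeword is sent and the receiver makes a tentative decision. The transmitter does not know this decision, but it does know whether $\bv V$ has been unusually harmful. If so, it raises an \emph{alarm} and repeats the message by widely spaced PAM. Otherwise it sends zeros. The alarm has to be rare to keep the energy small, but any positive exponent is rare enough. It can therefore be raised at the slightest deviation of $\bv V$ from typical behavior, and almost all remaining errors must then be caused by $\bv N$.

\begin{lemma}\label{lemalarm}
Suppose that for each $\tau$ we are given $M=\lceil e^{\tau R}\rceil$ codewords of length $n_1$ and energy at most $\tau S-1$, a tentative decision rule, and an alarm event determined by $U,V_1,\ldots,V_{n_1}$. Suppose that, for some fixed $\delta>0$ and all large $\tau$, the alarm has probability at most $e^{-\delta\tau}$. Let $P_u$ be the probability that the tentative decision is wrong and there is no alarm. Then for all large $\tau$ there is a feedback code of length $n_1+\lceil\tau^{2/3}\rceil$ and expected energy at most $\tau S$ with
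\[
P_e\le P_u+e^{-\tau^2/9}.
\]
\end{lemma}

\begin{IEEEproof}
Let $\ell=\lceil\tau^{2/3}\rceil$ and $q=\lceil M^{1/\ell}\rceil$. Label the messages by distinct strings of $\ell$ digits from $\{1,\ldots,q\}$. In the last $\ell$ channel uses, the transmitter sends $\tau$ times these digits if there is an alarm, and zeros otherwise. Since $\ln q=O(\tau^{1/3})$, the expected energy of this phase is at most $e^{-\delta\tau}\ell\tau^2q^2$, which tends to $0$.

The receiver rounds each of these $\ell$ outputs to the nearest multiple of $\tau$. If all are rounded to zero, it keeps the tentative decision. Otherwise it reads the message from the digits. All the roundings are correct except with probability at most $2\ell Q(\tau/2)$, which is less than $e^{-\tau^2/9}$ for large $\tau$. When they are correct, an error requires a wrong tentative decision and no alarm.
\end{IEEEproof}

It remains to choose the first phase so that $P_u$ has the largest exponent. Throughout, the codewords $\bv x_1,\ldots,\bv x_M$ have equal energy, the tentative decision maximizes $\langle\bv x_j,\bv Y\rangle$, and $m$ denotes the transmitted message.

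\subsection{The finite-bandwidth case}
Take $n_1=n-\lceil n^{2/3}\rceil$. Draw the codewords independently and uniformly from the sphere of radius $\sqrt{n_1S}$ in $\mathbb R^{n_1}$. Fix $a\in[a_*,1)$, so that $\rho=\rho_a$ lies in $(0,1]$, and put
\[
u=aS+g=bg+a^2S,\qquad k=\frac{aS}{u},\qquad h=\frac{bg}{u}=e^{-2R_a},\qquad t=\frac{\rho}{Sh}.
\]
For a fixed $\epsilon>0$, the alarm is raised if
\begin{equation}\label{alarm1}
\|(1-k)\bv x_m-k\bv V\|^2>n_1(A+\epsilon),\qquad\text{where } A=(1-k)^2S+k^2(1-\beta).
\end{equation}
The left side has mean $n_1A$, and its distribution is the same for every codeword on the sphere. By the usual Gaussian and chi-square tail bounds, the alarm probability is exponentially small, as Lemma \ref{lemalarm} requires.

Let $\theta$ be the angle between $\bv x_m$ and $\bv Y$, and let $\zeta=\|\bv x_m-k\bv Y\|^2/(n_1S)$. If $\theta\le\pi/2$, then $\zeta\ge\sin^2\theta$, and another codeword falls within angle $\theta$ of $\bv Y$ with probability at most\footnote{On the unit sphere, the convex hull of a cap of half-angle $\theta\le\pi/2$ lies in a ball of radius $\sin\theta$. Surface area is monotone under inclusion of convex bodies.} $(\sin\theta)^{n_1-1}$. If $\theta>\pi/2$, then $\zeta\ge1$. In either case, given $\bv x_m$, $\bv V$ and $\bv N$, each other codeword is preferred to $\bv x_m$ with probability at most
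\[
\zeta^{(n_1-1)/2}\le (h/e)^{(n_1-1)/2}\exp\left(\frac{n_1\zeta}{2h}\right),
\]
where we used $\zeta\le he^{\zeta/h-1}$. Raising the union bound to the power $\rho$, as in \cite[Ch.~5]{Gall}, shows that the ensemble average of $P_u$ satisfies
\begin{equation}\label{ens}
\overline{P_u}\le M^\rho(h/e)^{\rho(n_1-1)/2}\;
\E\left[e^{t\|\bv x_m-k\bv Y\|^2/2}\,;\ \text{no alarm}\right].
\end{equation}

Now $\bv x_m-k\bv Y=\bv z-k\bv N$, where $\bv z=(1-k)\bv x_m-k\bv V$ is independent of $\bv N$. From the definitions and (\ref{bg}),
\[
t=\frac{(1-a)u^2}{a\beta Sbg},\qquad \beta tk^2=\frac{a(1-a)S}{bg}=1-\frac1b .
\]
The Gaussian integral over $\bv N$ therefore gives
\[
\E\left[e^{t\|\bv z-k\bv N\|^2/2}\,\big|\,\bv z\right]=b^{n_1/2}e^{bt\|\bv z\|^2/2}.
\]
Without an alarm, $\|\bv z\|^2\le n_1(A+\epsilon)$. Some code in the ensemble is at least as good as the average. Substituting in (\ref{ens}), applying Lemma \ref{lemalarm}, and letting $\epsilon\to0$, we get
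\begin{equation}\label{raw}
E(R)\ge\rho(R_a-R)+\tfrac12\left(\rho-btA-\ln b\right).
\end{equation}
To simplify this, note that $1-k=g/u$, so that
\[
btA=\frac{(1-a)\left[g^2+(1-\beta)a^2S\right]}{a\beta g}
=\frac{(1-a)g}{a\beta}+\frac{(1-\beta)(b-1)}{\beta}.
\]
Subtracting this from $\rho$ and using $(1-a)S=(1-a)^2S+(b-1)g$,
\[
\rho-btA=\frac{(1-a)S-(1-\beta)(b-1)}{\beta}
=\frac{(1-a)^2S+(1-\beta)(b-1)^2}{\beta}+b-1 .
\]
The last term of (\ref{raw}) is thus $E_a$, and
\begin{equation}\label{ach2}
E(R)\ge E_a+\rho_a(R_a-R)\qquad\text{for } R>0,\ \ a_*\le a<1 .
\end{equation}
Taking $R=R_a$ gives one half of (\ref{main2}).

At very low rates it is better to use nearly orthogonal codewords. Let $\epsilon>0$ be small and let $R<\epsilon^2/2$. The points of the sphere whose normalized correlation with a given point exceeds $\epsilon$ form a fraction at most $(1-\epsilon^2)^{(n_1-1)/2}$ of it. For large $n$, greedy selection therefore gives $M$ codewords at mutual distances at least $\sqrt{2n_1S(1-\epsilon)}$. Raise the alarm if, for some $j\ne m$, the component of $\bv V$ in the direction of $\bv x_j-\bv x_m$ exceeds $\epsilon\sqrt{n_1}$. This has probability at most $Me^{-n_1\epsilon^2/2}$, which is exponentially small. An error without an alarm requires $\bv N$ to supply the rest of half the distance to another codeword. Hence
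\[
E(R)\ge\frac{1}{2\beta}\left(\sqrt{S(1-\epsilon)/2}-\epsilon\right)^2-R .
\]
Letting $R\to0$ and then $\epsilon\to0$,
\begin{equation}\label{ach3}
\liminf_{R\to0}E(R)\ge\frac{S}{4\beta}.
\end{equation}

\subsection{The broadband case}
Take $n_1=M$, and let $\bv x_j$ be $\sqrt{TS-1}$ times the $j$th unit vector. Write $y_j=Y_j/\sqrt{2T}$ and $v_j=V_j/\sqrt{2T}$. On this scale the signal amplitude is $\alpha=\sqrt{C_\infty-1/(2T)}$, and the largest of the $v_j$ is typically close to
\[
\kappa=\sqrt{(1-\beta)R}.
\]
Raise the alarm if $v_m<-\epsilon$, or if $v_j>\kappa+\epsilon$ for some $j\ne m$. Since $\Pr(v_j>x)\le e^{-Tx^2/(1-\beta)}$ for $x\ge0$, and $M-1\le e^{TR}$, the alarm probability is at most $2e^{-T\epsilon^2/(1-\beta)}$.

Let $0<\rho\le1$ and $0\le t'\le t$. The indicator of a wrong decision without an alarm is at most
\[
\mathbf 1\{v_m\ge-\epsilon\}\,e^{-2T\rho ty_m}
\Bigl(\sum_{j\ne m}\mathbf 1\{v_j\le\kappa+\epsilon\}\,e^{2Tty_j}\Bigr)^{\rho}.
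\]
Averaging over $N_m$ gives
\[
\E\left[\mathbf 1\{v_m\ge-\epsilon\}e^{-2T\rho ty_m}\right]
\le\exp\left(T\left[-2\rho t(\alpha-\epsilon)+\beta\rho^2t^2\right]\right).
\]
For $j\ne m$, we use $tv_j\le t'v_j+(t-t')(\kappa+\epsilon)$ on the indicated event, and then average over $V_j$ and $N_j$. This gives
\[
\E\left[\mathbf 1\{v_j\le\kappa+\epsilon\}e^{2Tty_j}\right]
\le\exp\left(T\left[\beta t^2+(1-\beta)t'^2+2(t-t')(\kappa+\epsilon)\right]\right).
\]
The coordinates are independent, and Jensen's inequality moves the expectation inside the $\rho$th power. Applying Lemma \ref{lemalarm} and letting $\epsilon\to0$,
\begin{equation}\label{orth}
E_\infty(R)\ge\rho\left[2t\sqrt{C_\infty}-\beta(1+\rho)t^2-(1-\beta)t'^2-2(t-t')\kappa-R\right].
\end{equation}

First take $t'=t=\sqrt{C_\infty}/(1+\beta\rho)$. The right side becomes $\rho C_\infty/(1+\beta\rho)-\rho R$. With $\rho=1$ this is the middle line of (\ref{F}). For $R\ge R_+$ we may take $\rho=(\sqrt{C_\infty/R}-1)/\beta\le1$, which gives the last line.

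For $R\le R_-$, take $\rho=1$, $t=(\sqrt{C_\infty}-\kappa)/(2\beta)$ and $t'=\kappa/(1-\beta)$. The condition $t'\le t$ is then exactly the condition $R\le R_-$. Since $(1-\beta)t'^2=t'\kappa=R$, the right side of (\ref{orth}) reduces to $2t(\sqrt{C_\infty}-\kappa)-2\beta t^2$, which is the first line of (\ref{F}). Thus
\begin{equation}\label{ach1}
E_\infty(R)\ge F(R)\qquad\text{for } 0<R<C_\infty .
\end{equation}

\section{A lower bound to error probability}\label{seclower}
The strategy above makes only one binary decision from the feedback. One might expect to gain by adapting the signal throughout the block, in the manner of \cite{SK}. We now show that this cannot improve the exponents in (\ref{main1})--(\ref{main3}).

We first describe the argument informally. The law of $\bv V$ should not be disturbed, since a transmitter that sees a rare $\bv V$ may spend almost unlimited energy. There remain two ways to force an error. In the first, $\bv N$ cancels part of the signal, so that the capacity falls below $R$. In the second, we consider a fictitious output $c\bv X+\bv V$ that is too weak to identify the message. Many messages are then plausible, and for each of them $\bv X+\bv V$ lies within $(1-c)\|\bv X\|$ of the fictitious output. Two of these points must be close together, and $\bv N$ can carry one toward the other.

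The two mechanisms give the two curved pieces of (\ref{F}). For the straight piece they must be combined. In \cite{SGB} this is done by cutting the block in time. Here the transmitter may place its energy at any time it likes, so we instead cut every channel use into two parts.

\subsection{List decoding with ideal feedback}
We need a strong converse whose error term does not grow with the number of channel uses. The proof is the standard one based on Chebyshev's inequality.

\begin{lemma}\label{lemlist}
Let $Y_i^*=\sqrt s\,X_i+Z_i^*$ for $1\le i\le n$, where $s\ge0$ and the $Z_i^*$ are independent $\mathcal N(0,1)$. Let $\Xi$ be a random vector such that $U$, $\Xi$ and $\bv Z^*$ are independent. Let $X_i$ be a function of $U,\Xi,Y_1^*,\ldots,Y_{i-1}^*$, and let $\mathcal L$ be a list of at most $L$ messages determined by $(\Xi,\bv Y^*)$. Then for all $\mathcal E>0$ and $\gamma>0$,
\begin{equation}\label{list}
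\Pr\left(U\in\mathcal L,\ \|\bv X\|^2\le\mathcal E\right)
\le\frac{Le^{\gamma}}{M}\left(1+\frac{s\mathcal E}{n}\right)^{n/2}+\frac{s\mathcal E}{\gamma^2}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Define the truncated input
\begin{equation}\label{trunc}
\bar X_i=X_i\,\mathbf 1\{X_1^2+\cdots+X_i^2\le\mathcal E\}.
\end{equation}
Then $\|\bar{\bv X}\|^2\le\mathcal E$ always, and $\bar{\bv X}=\bv X$ whenever $\|\bv X\|^2\le\mathcal E$.

Let $p=s\mathcal E/n$. Let $J$ be the logarithm of the ratio of the density of $\bv Y^*$, given $(U,\Xi)$, to the $\mathcal N(0,(1+p)I)$ density. Then
\[
J=\frac n2\ln(1+p)+\frac{s\|\bv X\|^2-p\|\bv Z^*\|^2+2\sqrt s\,\langle\bv X,\bv Z^*\rangle}{2(1+p)} .
\]
When $\|\bv X\|^2\le\mathcal E$, the last fraction is at most
\[
\frac{1}{2(1+p)}\sum_{i=1}^n\left[p\left(1-(Z_i^*)^2\right)+2\sqrt s\,\bar X_iZ_i^*\right].
\]
The $2n$ terms here have zero mean and are uncorrelated, since $Z_i^*$ is independent of $\bar X_i$ and the past taken together. The variance is therefore at most $(2np^2+4np)/(4(1+p)^2)\le s\mathcal E$. With $K=\frac n2\ln(1+p)+\gamma$, it follows that $\Pr(J>K,\ \|\bv X\|^2\le\mathcal E)\le s\mathcal E/\gamma^2$.

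Where $J\le K$, the conditional density of $\bv Y^*$ is at most $e^K$ times the reference density. Each output puts at most $L$ messages on the list. Summing over messages and integrating gives $\Pr(U\in\mathcal L,\ J\le K)\le Le^K/M$, and (\ref{list}) follows.
\end{IEEEproof}

\subsection{A lower bound for arbitrary feedback codes}
In the next lemma, $\lambda$ is the fraction of the energy exposed to the first mechanism, and $a$ and $b$ describe the atypical behavior of $\bv N$. The parameter $c$ belongs to the second mechanism. Here $a$ and $b$ are not required to satisfy (\ref{bg}).

\begin{lemma}\label{lemconv}
Let $\lambda,a,c\in[0,1]$ and $b\ge1$. Put $\bar\lambda=1-\lambda$, $w=\beta b+(1-\beta)b^2$, and
\[
s=\frac{\lambda a^2}{w}+\frac{\bar\lambda c^2}{1-\beta},\qquad
B=\frac{\lambda(1-a)^2S}{2\beta}+\frac{\bar\lambda(1-c)^2S}{4\beta}+\psi(b).
\]
If $R>\frac12\ln(1+sS)$, then $E(R)\le B$. If $b=1$ and $R>sS/2$, then $E_\infty(R)\le B$.
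\end{lemma}

\begin{IEEEproof}
Fix an integer $L\ge1$. Fix $\eta>0$ so small that the hypothesis on $R$ still holds with $(1+\eta)S$ in place of $S$, and let $\mathcal E=(1+\eta)\tau S$. Take any code with $\lceil e^{\tau R}\rceil$ messages and expected energy at most $\tau S$. By Markov's inequality, the event $\mathcal G=\{\|\bv X\|^2\le\mathcal E\}$ has probability at least $\eta/(1+\eta)$. All estimates below are uniform over these codes, and in the broadband case over $n$ as well.

\emph{Splitting the channel.} We may represent the noise in (\ref{model}) as
\[
\bv V=\sqrt\lambda\,\bv V^{(1)}+\sqrt{\bar\lambda}\,\bv V^{(2)},\qquad
\bv N=\sqrt\lambda\,\bv N^{(1)}+\sqrt{\bar\lambda}\,\bv N^{(2)},
\]
where the four vectors and $U$ are independent, each $\bv V^{(j)}$ is distributed as $\bv V$, and each $\bv N^{(j)}$ as $\bv N$. Define
\[
\bv Y^{(1)}=\sqrt\lambda\,\bv X+\bv V^{(1)}+\bv N^{(1)},\qquad
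\bv Y^{(2)}=\sqrt{\bar\lambda}\,\bv X+\bv V^{(2)}+\bv N^{(2)}.
\]
Then $\bv Y=\sqrt\lambda\,\bv Y^{(1)}+\sqrt{\bar\lambda}\,\bv Y^{(2)}$, so the decoded message is a function $\hat U(\bv Y^{(1)},\bv Y^{(2)})$. Define also the fictitious output
\[
\bv W=c\sqrt{\bar\lambda}\,\bv X+\bv V^{(2)}.
\]

\emph{A short list.} Let
\[
r^2=(1-c)^2\bar\lambda\,\mathcal E,\qquad d^2=\frac{L+1}{2L}\,r^2 .
\]
For vectors $\bv y$ and $\bv z_0$, let $\mathcal L(\bv y,\bv z_0)$ be the set of messages $m$ for which there is a point $\bv z$ with\footnote{The probability in (\ref{safe}) is continuous in $\bv z$, so it suffices to test $\bv z-\bv z_0$ on a countable dense subset of the ball. The list is therefore measurable.}
\begin{equation}\label{safe}
\|\bv z-\bv z_0\|\le r
\quad\text{and}\quad
\Pr\left(\hat U(\bv y,\bv z+\bv N^{(2)})\ne m\right)<Q(d/\sqrt\beta).
\end{equation}
We claim that this list has at most $L$ members. Otherwise there are points $\bv z_1,\ldots,\bv z_{L+1}$ satisfying (\ref{safe}) for distinct messages. Since
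\[
\sum_{1\le i<j\le L+1}\|\bv z_i-\bv z_j\|^2\le(L+1)\sum_{i=1}^{L+1}\|\bv z_i-\bv z_0\|^2\le(L+1)^2r^2,
\]
two of them are at distance at most $2d$. In any test between two such points in Gaussian noise of variance $\beta$ per coordinate, the two error probabilities add up to at least $2Q(d/\sqrt\beta)$. This contradicts (\ref{safe}) and proves the claim.

Write $\mathcal L=\mathcal L(\bv Y^{(1)},\bv W)$, and let $\Omega=(U,\bv V^{(1)},\bv V^{(2)},\bv N^{(1)})$. This determines $\bv X$ and $\mathcal L$, and it is independent of $\bv N^{(2)}$. On $\mathcal G$, the point $\sqrt{\bar\lambda}\,\bv X+\bv V^{(2)}$ is within distance $r$ of $\bv W$. By the definition of the list,
\begin{equation}\label{conderr}
\Pr(\hat U\ne U\mid\Omega)\ge Q(d/\sqrt\beta)
\qquad\text{on }\ \mathcal G\cap\{U\notin\mathcal L\}.
\end{equation}
It remains to bound the probability of this event from below.

\emph{A law under which the list fails.} Let $P$ be the true law of $\Omega$. Define a second law $\tilde P$ by keeping the distribution of $(U,\bv V^{(1)},\bv V^{(2)})$ and setting
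\[
\bv N^{(1)}=\bv\mu+\bv N',\qquad
\bv\mu=-(1-a)\sqrt\lambda\,\bv X+(b-1)\bv V^{(1)},
\]
where $\bv N'\sim\mathcal N(0,\beta bI)$ is independent of $(U,\bv V^{(1)},\bv V^{(2)})$. The input does not depend on $\bv N^{(1)}$, so this is well defined and $\tilde P(\mathcal G)=P(\mathcal G)$. Under $\tilde P$,
\[
\bv Y^{(1)}=a\sqrt\lambda\,\bv X+b\bv V^{(1)}+\bv N',
\]
and the noise in this expression has variance $w$ per coordinate.

The pair $(Y_i^{(1)}/\sqrt w,\ W_i/\sqrt{1-\beta})$ thus consists of $X_i$ times a fixed vector of squared length $s$, plus two independent $\mathcal N(0,1)$ variables. A fixed rotation turns it into $Y_i^*=\sqrt s\,X_i+Z_i^*$ and a coordinate $\Xi_i'$ containing only noise. Choose $\Xi_i''$ so that $Z_i^*,\Xi_i',\Xi_i''$ are an orthonormal basis for the linear span of $V_i^{(1)},V_i^{(2)},N_i'$. Let $\Xi$ collect all the $\Xi_i'$ and $\Xi_i''$.

Then $U$, $\Xi$ and $\bv Z^*$ are independent under $\tilde P$. Each $V_i$ is a function of $\Xi$ and $Y_i^*-\sqrt s\,X_i$, so by induction $X_i$ is a function of $U,\Xi,Y_1^*,\ldots,Y_{i-1}^*$. The list is a function of $(\Xi,\bv Y^*)$. Lemma \ref{lemlist} therefore applies, and we take $\gamma=\tau^{2/3}$. In the broadband case we also use $(1+s\mathcal E/n)^{n/2}\le e^{s\mathcal E/2}$. By the hypothesis on $R$, both terms of (\ref{list}) tend to $0$. Hence
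\begin{equation}\label{fail}
\tilde P\left(\mathcal G\cap\{U\notin\mathcal L\}\right)\ge\frac{\eta}{1+\eta}-o(1).
\end{equation}

\emph{Returning to the true law.} Comparing the two conditional densities of $\bv N^{(1)}$,
\[
\ln\frac{d\tilde P}{dP}
=\frac{\|\bv\mu\|^2}{2\beta}+\frac{\langle\bv\mu,\bv N'\rangle}{\beta}
+\frac{(b-1)\|\bv N'\|^2}{2\beta b}-\frac n2\ln b .
\]
On $\mathcal G$ we may replace $\bv X$ by the truncated input of (\ref{trunc}). Expanding $\bv\mu$ and using $\|\bar{\bv X}\|^2\le\mathcal E$, we find that on $\mathcal G$
\[
\ln\frac{d\tilde P}{dP}\le D+\Delta,\qquad
D=\frac{\lambda(1-a)^2\mathcal E}{2\beta}+n\psi(b).
\]
Here $\Delta$ is a linear combination, with coefficients that do not depend on $n$ or $\tau$, of $\langle\bar{\bv X},\bv N'\rangle$ and of $b-1$ times each of
\[
\langle\bar{\bv X},\bv V^{(1)}\rangle,\qquad
\langle\bv V^{(1)},\bv N'\rangle,\qquad
\|\bv V^{(1)}\|^2-n(1-\beta),\qquad
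\|\bv N'\|^2-n\beta b .
\]
Under $\tilde P$, each of these five quantities is a sum of uncorrelated terms of zero mean. For $\langle\bar{\bv X},\bv V^{(1)}\rangle$, this is because $\bar X_i$ depends only on the message and on noise from before time $i$. The two quantities involving $\bar{\bv X}$ have variance $O(\mathcal E)$, and the other three have variance $O(n)$. Since either $n=\tau$ or $b=1$, the variance of $\Delta$ is $O(\tau)$. Thus $\tilde P(\Delta>\tau^{2/3})\to0$.

Let $\mathcal H=\mathcal G\cap\{U\notin\mathcal L\}\cap\{\Delta\le\tau^{2/3}\}$. Then $P(\mathcal H)\ge e^{-D-\tau^{2/3}}\tilde P(\mathcal H)$. Combining this with (\ref{conderr}) and (\ref{fail}),
\[
P_e\ge\left(\frac{\eta}{1+\eta}-o(1)\right)e^{-D-\tau^{2/3}}\,Q(d/\sqrt\beta).
\]
In both cases $n\psi(b)=\tau\psi(b)$, since $\psi(1)=0$. Also $-\ln Q(x)=x^2/2+O(\ln(2+x))$ for $x\ge0$. The exponent is therefore at most
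\[
(1+\eta)\left[\frac{\lambda(1-a)^2S}{2\beta}+\frac{L+1}{L}\cdot\frac{\bar\lambda(1-c)^2S}{4\beta}\right]+\psi(b).
\]
Letting $L\to\infty$ and $\eta\to0$ completes the proof.
\end{IEEEproof}

\subsection{Comparison with the two-phase strategy}
For finite bandwidth, take $\lambda=1$, and let $a$ and $b$ be related by (\ref{bg}). Then $w=bg$, $\frac12\ln(1+sS)=R_a$ and $B=E_a$. Decreasing $a$ slightly with $b$ held fixed makes the rate hypothesis of Lemma \ref{lemconv} hold at $R=R_a$. Passing to the limit,
\[
E(R_a)\le E_a\qquad\text{for all } 0<a<1 .
\]
Together with (\ref{ach2}), this proves (\ref{main2}). The choice $\lambda=c=0$, $b=1$ gives $E(R)\le S/(4\beta)$ for every $R>0$. Together with (\ref{ach3}), this proves (\ref{main3}).

For the broadband case, put $b=1$ and $S=2C_\infty$. The lemma says that $E_\infty(R)\le B$ whenever $R>R'$, where
\[
R'=C_\infty\left[\lambda a^2+\frac{\bar\lambda c^2}{1-\beta}\right],\qquad
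B=C_\infty\left[\frac{\lambda(1-a)^2}{\beta}+\frac{\bar\lambda(1-c)^2}{2\beta}\right].
\]
Every $R'\in(0,C_\infty)$ can be obtained with $B=F(R')$. For $R'\ge R_+$, take $\lambda=1$ and $a=\sqrt{R'/C_\infty}$. For $R'\le R_-$, take $\lambda=0$ and $c=\sqrt{(1-\beta)R'/C_\infty}$. In between, take
\[
a=\frac1{1+\beta},\qquad c=\frac{1-\beta}{1+\beta}.
\]
Then $R'=\lambda R_++\bar\lambda R_-$, and $B+R'=C_\infty/(1+\beta)$ for every $\lambda$. Since $F$ is continuous, letting $R'$ increase to $R$ gives $E_\infty(R)\le F(R)$. Together with (\ref{ach1}), this proves (\ref{main1}).

\section{Conclusions}
Under an expected energy constraint, noisy feedback lets the transmitter discard, at negligible cost, any exponentially rare behavior of the part of the noise that it can see. In the broadband case this is the entire benefit of the feedback, as far as the exponent is concerned. The reliability function is (\ref{F}) at all positive rates below capacity. For $R\ge R_+$, it is the exponent without feedback multiplied by $1+1/\sigma^2$. For example, a feedback link as noisy as the forward link doubles the exponent at all rates from $4C_\infty/9$ to capacity. At a fixed rate, as the feedback noise vanishes,
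\[
\lim_{\sigma\to0}\sigma^2E_\infty(R)=\tfrac12\left(\sqrt{C_\infty}-\sqrt R\right)^2,
\]
which gives the exact constant in the broadband version of the inverse-variance law of \cite{KLW07}.

For finite bandwidth, the same strategy is optimal from the critical rate to capacity and in the limit of zero rate. Setting $\beta=1$ in (\ref{param}) gives Shannon's sphere packing exponent. We have not determined $E(R)$ for $0<R<R_{a_*}$, and this range takes up most of $(0,C)$ when the feedback noise is small. Without feedback, the low-rate exponent is tied to the unsolved problem of the best spherical codes, so a full answer may be difficult. A more accessible question is whether, at some rate in this range, adapting the signal during the first phase gives a larger exponent than every fixed code followed by a rare correction.

\end{document}
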